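\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Random Lattice Foldings and First-Order Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A folding of the triangular lattice is a map into Euclidean space that keeps every triangle rigid. We study random foldings with finitely many allowed edge directions, weighted by a bending rigidity $K$ and by a field $h$ acting on the normal vectors. For foldings in the plane, Di Francesco and Guitter predicted in 1994 that the $(K,h)$ phase diagram has three first-order lines, which meet at a point $(K_c,0)$ and separate a folded phase from two completely flat phases.

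It is shown that the three lines exist and are of first order. More generally, in every embedding dimension and for every $h>0$, both the mean normal and the bending energy jump when the lattice becomes flat. This includes foldings in the face-centred cubic lattice. The main estimate is that an ergodic folding whose mean normal is $1-\eps$ has entropy $O(\eps^2\log(1/\eps))$, and this order is attained. The order of the transition along the axis $h=0$ is left open.
\end{abstract}

\section{Introduction}

A \emph{folding} of the triangular lattice is a map from its vertices to $\R^d$ that sends adjacent vertices to points at distance one. Each triangle then stays rigid, and the edges serve as hinges. Self-intersections are allowed. We always require the images of the edges to belong to a fixed finite set of vectors, so a folding is a graph homomorphism from the triangular lattice to a Cayley graph in $\R^d$. Random foldings were introduced by Kantor and Jari\'c \cite{KJ} as a model for an inextensible membrane. Foldings in the plane are equivalent to proper $3$-colorings of the edges of the hexagonal lattice \cite{DG1}, whose entropy was computed by Baxter \cite{Baxter}. Foldings in the face-centred cubic lattice were introduced in \cite{BDGG1}. For a survey see \cite{DG3}.

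Give a folding the weight
\begin{equation}\label{eq:weight}
\exp\Big(K\sum_{t\sim t'} n_t\cdot n_{t'}+h\sum_t n_t\cdot n_0\Big),
\end{equation}
where $n_t$ is the unit normal to the image of the triangle $t$, and $n_0$ is the normal to the unfolded lattice. The order parameter is the mean $M$ of $n_t\cdot n_0$. From transfer matrix computations for planar foldings, Di Francesco and Guitter \cite{DG2} predicted that three first-order lines meet at a point $(K_c,0)$, with $K_c\approx 0.11$. Two of the lines separate a folded phase from the completely flat phases $M=1$ and $M=-1$, and the third separates the flat phases from each other. First-order transitions to a flat phase were later found in two and three dimensions by the cluster variation method \cite{CGP}, and in three dimensions by transfer matrices \cite{BDGG2} and by the density matrix renormalization group \cite{Nishiyama}. As far as we know, all the earlier evidence on the order of the transition is numerical or approximate.

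Theorem~\ref{thm:diagram} proves that the three lines exist and that each is of first order. In fact, for every finite set of edge vectors in every dimension, $M$ and the bending energy jump at each point of the boundary of the flat phase with $h>0$. Two further predictions of \cite{DG2} are not proved here. We show that $M$ is bounded away from $1$ in the folded phase, but not that it equals $0$. We also do not show that there is a jump when $(K_c,0)$ is approached along the axis $h=0$. Proposition~\ref{prop:triple} shows that such a jump occurs if and only if the transition line meets the axis at a non-zero angle.

The proof rests on a bound for the density of \emph{nodes}, the vertices at which creases of different directions meet. Theorem~\ref{thm:entropy} states that if $M=1-\eps$, then this density is $O(\eps^2)$, and the entropy is $O(\eps^2\log(1/\eps))$. A nearly flat folding therefore cannot pay the cost $h\eps$ of the field. To bound the density, we consider the displacement of the folding from the flat position. Its Jacobian is non-negative everywhere, because a folding does not increase distances, and it is bounded below next to every node. On the other hand, the mean of a Jacobian is the determinant of the mean gradient, which is of order $\eps^2$. The last fact is the classical weak continuity of determinants (see \cite{Ball}). Determinants of constant sign have been used in this way to exclude microstructure in the calculus of variations, for instance by \v{S}ver\'ak \cite{Sverak}.

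The entropy bound cannot be improved, as Proposition~\ref{prop:example} shows by means of a honeycomb of pleats. The construction is a lattice version of the twist tessellations of origami \cite{LB}. Its entropy is the one that Villain \cite{Villain} found for honeycomb networks of domain walls in adsorbed monolayers, where he argued that it leads to a first-order transition. For comparison, scalar height functions with a convex interaction have a convex surface tension \cite{Sheffield}, so their entropy cannot vanish faster than linearly at a frozen slope.

After fixing notation, we prove the entropy bound in Section~\ref{sec:entropy} and deduce the phase diagram in Section~\ref{sec:diagram}. Section~\ref{sec:further} contains open problems.

\subsection{Notation and Definitions}

Logarithms are natural. Let $e_1,e_2,e_3\in\R^2$ be unit vectors with sum zero, and let $\T=\Z e_1+\Z e_2$ be the triangular lattice. The rhombus $R_n=\{xe_1+ye_2 : 0\le x,y\le n\}$ consists of $2n^2$ triangles and has $4n$ boundary vertices.

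\subsubsection{Foldings}

We regard $\R^2$ as a plane in $\R^d$, $d\ge2$, and denote the orthogonal projection onto it by $\Pi$. Fix a finite set $U\subset\R^d$ of unit vectors that contains $e_1,e_2,e_3$. Unless stated otherwise, constants depend only on $U$. A \emph{folding} is a map $f:\T\to\R^d$ such that
$$ f(x+e_i)-f(x)\in U\qquad\text{for all } x\in\T \text{ and } i\in\{1,2,3\}. $$
The \emph{planar model} of \cite{KJ,DG2} is the case $U=\{e_1,e_2,e_3\}$. In the model of \cite{BDGG1}, $U$ consists of the twelve shortest vectors of the face-centred cubic lattice.

We extend $f$ affinely to each triangle, which gives a $1$-Lipschitz map from $\R^2$ to $\R^d$. Its gradient $W_t$ on a triangle $t$ belongs to the finite set
$$ \W=\{W:\R^2\to\R^d \text{ linear} \ : \ We_1,We_2,We_3\in U\}, $$
all of whose elements are isometries. Fix an orthonormal basis $v_1,v_2$ of $\R^2$. The \emph{normal} of $t$ is the unit bivector $n_t=W_tv_1\wedge W_tv_2$, and $n_0=v_1\wedge v_2$. For $d=2$ the normal is a sign, and for $d=3$ it is the usual normal vector. In all cases
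$$ n_t\cdot n_0=\det(\Pi W_t). $$

If two triangles $t,t'$ share an edge of direction $e$, then $W_te=W_{t'}e$. The edge is a \emph{crease} if $W_t\ne W_{t'}$, or equivalently if $n_t\ne n_{t'}$. Its \emph{bending energy} is $1-n_t\cdot n_{t'}\in[0,2]$. A vertex is a \emph{node} if it meets two creases that are not parallel. No vertex meets exactly one crease. So a vertex that is not a node meets either no crease or exactly two opposite ones.

\subsubsection{States}

The gradient fields $(W_t)_t$ of all foldings form a shift of finite type. A \emph{state} is a translation-invariant probability measure $\mu$ on it. We write $\avg{\,\cdot\,}$ for the mean of a function of $W_t$ under $\mu$, averaged over the two orientations of the triangle $t$. We attach the following numbers to a state.
\begin{itemize}
\item $s$ is the entropy per triangle. That is, $s$ is the limit of the Shannon entropy of $(W_t)_{t\subset R_n}$ divided by $2n^2$.
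\item $b\in[0,3]$ is the bending energy per triangle. That is, $b$ is half of the expected total bending energy of the three edges $\{0,e_i\}$.
\item $M=\avg{n_t\cdot n_0}$, and $\eps=1-M\in[0,2]$.
\item $\nu$ is the probability that the origin is a node.
\end{itemize}
A state is \emph{flat} if $\eps=0$. In a flat state there are no creases, and $s=b=0$.

The \emph{pressure} is
\begin{equation}\label{eq:pressure}
P(K,h)=\sup_\mu\ (s-Kb-h\eps),
\end{equation}
and a state that attains the supremum is an \emph{equilibrium state}. By the variational principle, $P(K,h)+\frac32K+h$ is the free energy per triangle for the weights \eqref{eq:weight}. Flat states show that $P\ge0$.

We use the following standard facts \cite{Ruelle}. The entropy is affine and upper semicontinuous. Equilibrium states exist, and almost every ergodic component of an equilibrium state is an equilibrium state. A weak limit of equilibrium states, along a converging sequence of parameters, is an equilibrium state for the limiting parameters. Finally, every subshift carries an ergodic state whose entropy is the topological entropy of the subshift.

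\section{Upper Bounds for Nearly Flat Foldings}\label{sec:entropy}

This section shows that a nearly flat state has few nodes, and hence little entropy. The state need not be an equilibrium state.

\begin{thm}\label{thm:entropy}
There is a constant $C_1$ such that every ergodic state satisfies
$$ \nu\le C_1\eps^2 \qquad\text{and}\qquad s\le C_1\eps^2\log(4/\eps). $$
\end{thm}

For $\eps=0$ the second bound is read as $s=0$. Ergodicity is needed, since $s$ and $\eps$ are both linear along mixtures of a flat state with another state. The theorem is proved in Section~\ref{sec:proof-entropy}, after three lemmas. Section~\ref{sec:example} shows that the entropy bound is tight.

\subsection{Every Node Touches a Triangle with Positive Jacobian}

For $V,W\in\W$ define
$$ D_V(W)=\det(I-V^{T}W). $$
Thus $D_V(W_t)$ is the Jacobian on $t$ of the planar map $x\mapsto x-V^Tf(x)$.

\begin{lem}\label{lem:node}
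Let $V\in\W$. Then $D_V(W)\ge0$ for every $W\in\W$. Moreover, in every folding, each node is a corner of a triangle $t$ with $D_V(W_t)>0$.
\end{lem}

\begin{proof}
The operator norm of $V^TW$ is at most $1$. So $\det(I-\lambda V^TW)$ does not vanish for $0\le\lambda<1$. It equals $1$ at $\lambda=0$, and hence $D_V(W)\ge0$.

Suppose that $D_V(W)=0$, and let $v$ be a unit vector with $V^TWv=v$. Then $Wv\cdot Vv=1$, so $Wv=Vv$. For every $x\in\R^2$,
\begin{equation}\label{eq:range}
v\cdot(I-V^TW)x=v\cdot x-Wv\cdot Wx=0 .
\end{equation}

Now consider a crease of unit direction $e$, with gradients $W\ne W'$ on its two sides, and suppose that $D_V(W)=D_V(W')=0$. We claim that
\begin{equation}\label{eq:fixed}
We=W'e=Ve .
\end{equation}
Let $v,v'$ be the unit vectors found above for $W,W'$, and set
$$ z=(I-V^TW)e=(I-V^TW')e. $$
Assume that $z\ne0$. By \eqref{eq:range}, both $v$ and $v'$ are orthogonal to $z$, so $v'=\pm v$. Also, $v$ is not parallel to $e$, since $(I-V^TW)v=0$. Thus $W$ and $W'$ agree on the two independent vectors $v$ and $e$, which contradicts $W\ne W'$. So $z=0$. Then $We\cdot Ve=1$, and \eqref{eq:fixed} follows.

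Finally, let $x$ be a node, and assume that $D_V$ vanishes on all six triangles at $x$. The creases at $x$ divide these triangles into sectors. The gradient is constant on each sector, and differs between adjacent sectors. A sector whose angle is not $\pi$ is bounded by two non-parallel creases, so by \eqref{eq:fixed} its gradient is $V$. Hence no two such sectors are adjacent. But if there are two sectors, then neither has angle $\pi$, because $x$ is a node. If there are three or more, then at most one has angle $\pi$, and two of the others are adjacent. Both cases give a contradiction.
\end{proof}

\subsection{The Mean Jacobian Is the Jacobian of the Mean}

The next lemma is the weak continuity of determinants, in the form that we need.

\begin{lem}\label{lem:jacobian}
Let $A:\R^2\to\R^2$ and $B:\R^d\to\R^2$ be linear maps. Every ergodic state satisfies
$$ \avg{\det(A+BW_t)}=\det\big(A+B\avg{W_t}\big). $$
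\end{lem}

\begin{proof}
Let $G=A+B\avg{W_t}$, and let $J$ be the left hand side. For a folding $f$ define
$$ g_n(x)=Ax+\tfrac1n B\big(f(nx)-f(0)\big). $$
These maps are uniformly Lipschitz and vanish at $0$. For every smooth function $\phi$ of compact support, the mean ergodic theorem gives
$$ \int\phi\,\nabla g_n\to G\int\phi \qquad\text{and}\qquad \int\phi\,\det\nabla g_n\to J\int\phi $$
in $L^2(\mu)$. Use a countable dense family of test functions and pass to a subsequence. We obtain a folding for which $\nabla g_n\to G$ and $\det\nabla g_n\to J$ weak-$*$ in $L^\infty$. By the Arzel\`a--Ascoli theorem, $g_n(x)\to Gx$ uniformly on compact sets.

For a Lipschitz map $g=(g^1,g^2)$, integration by parts gives
$$ \int\phi\,\det\nabla g=-\int g^1\,\big(\partial_1\phi\,\partial_2g^2-\partial_2\phi\,\partial_1g^2\big). $$
Take $g=g_n$. On the right, the first factor converges uniformly and the second converges weak-$*$. So the right hand side tends to its value for the map $x\mapsto Gx$, which is $\det G\int\phi$. Hence $J=\det G$.
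\end{proof}

\subsection{The Nodes Determine the Folding}

\begin{lem}\label{lem:code}
There is a constant $C$ such that every state satisfies $s\le C\nu\log(e/\nu)$.
\end{lem}

\begin{proof}
Call a vertex of $R_n$ \emph{marked} if it is a node or lies on the boundary of $R_n$. Record the set of marked vertices, and the gradient on every triangle of $R_n$ that has a marked corner. We check that this record determines all the gradients in $R_n$.

Every interior edge of $R_n$ lies on a straight lattice segment whose endpoints are marked and whose other vertices are not. A crease continues straight through an unmarked vertex, so either all edges of this segment are creases or none is. The record tells us which, since it contains the gradients on both sides of the first edge. Thus the creases in $R_n$ are determined.

The creases cut $R_n$ into regions on which the gradient is constant. Consider an extreme point of the convex hull of the closure of such a region. It is a lattice vertex. It must be marked, since a region that touches an unmarked vertex contains a half-disc around it. So the gradient on the region is in the record.

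The entropy of the set of marked vertices is at most $n^2\nu\log(e/\nu)$, by subadditivity. Given this set, the entropy of the recorded gradients is at most $6(4n+n^2\nu)\log|\W|$. Divide by $2n^2$ and let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}}\label{sec:proof-entropy}

We may assume that $\eps<1$, since otherwise both bounds hold with a large constant. We first show that most triangles have the same gradient.

\begin{clm}\label{clm:frame}
Let $\gamma$ be the least Frobenius distance between two distinct elements of $\W$. There is $V\in\W$ such that $\avg{\mathbf 1_{\{W_t\ne V\}}}\le8\eps/\gamma^2$.
\end{clm}

\begin{proof}
Let $F=\Pi\avg{W_t}$. By Lemma~\ref{lem:jacobian}, $\det F=M=1-\eps>0$. The singular values $\sigma_1,\sigma_2$ of $F$ are at most $1$. By the polar decomposition, there is a rotation $Q$ of $\R^2$ such that
$$ \tr(Q^TF)=\sigma_1+\sigma_2\ge1+\sigma_1\sigma_2=2-\eps . $$
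Regarding $Q$ as a map into $\R^d$, we get
$$ \avg{\|W_t-Q\|_{\mathrm{Fr}}^2}=4-2\tr(Q^TF)\le2\eps . $$
Let $V$ be an element of $\W$ closest to $Q$. Every other element is at distance at least $\gamma/2$ from $Q$. The claim follows from Markov's inequality.
\end{proof}

Fix $V$ as in the claim, and let $\eta=8\eps/\gamma^2$. The matrix $I-V^TW_t$ vanishes when $W_t=V$, and always has operator norm at most $2$. So its mean has operator norm at most $2\eta$. By Lemma~\ref{lem:jacobian},
$$ \avg{D_V(W_t)}=\det\avg{I-V^TW_t}\le4\eta^2 . $$
Let $D_*$ be the least positive value of $D_{V'}(W)$ over all $V',W\in\W$. By Lemma~\ref{lem:node}, the sum of $D_V(W_t)$ over the six triangles at the origin is non-negative, and is at least $D_*$ when the origin is a node. Three of these triangles have each orientation. Therefore
$$ D_*\,\nu\le6\avg{D_V(W_t)}\le24\eta^2 . $$
This is the first bound. The second follows from it by Lemma~\ref{lem:code}, since $x\log(e/x)$ is increasing on $[0,1]$. \qed

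\subsection{An Example -- a Honeycomb of Pleats}\label{sec:example}

The states in the next proposition have $\eps\sim1/(2k)$, so their entropy is of order $\eps^2\log(1/\eps)$. They consist of planar foldings, and thus exist for every $U$.

\begin{prop}\label{prop:example}
Let $k\ge2$ be an integer, and let $N=48k^2+12k+1$. The planar model has an ergodic state with
$$ \eps=\frac{24k}{N}\qquad\text{and}\qquad s\ge\frac{\log k}{2N}. $$
\end{prop}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, so that $e_1,e_2,e_3$ are $1,\omega,\omega^2$ with $\omega=e^{2\pi i/3}$. Let
$$ \Gamma=(1-\omega)\T \qquad\text{and}\qquad \alpha=\frac1{1-\omega}=\frac12+\frac{i}{2\sqrt3}. $$
Then $\Gamma$ is a triangular lattice of edge length $\sqrt3$, whose edge directions are orthogonal to those of $\T$. Its dual lattice is $\frac23\T$.

Choose $a_p\in\{0,\ldots,k-1\}$ for every $p\in\Gamma$, and set
$$ \psi(p)=2k|p|^2+3a_p\in3\Z . $$
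Extend $\psi$ affinely to each triangle of $\Gamma$. If $pp'$ is an edge of $\Gamma$ and $q,q'$ are the two opposite vertices, then
$$ \psi(q)+\psi(q')-\psi(p)-\psi(p')\ge6k-6(k-1)>0 . $$
So $\psi$ is convex. Its gradient on each triangle lies in $2\T$, since its values on $\Gamma$ lie in $3\Z$.

The set-valued map $p\mapsto\partial\psi(p)+\alpha p$ is maximal monotone, and is strongly monotone because $\operatorname{Re}\alpha=\frac12$. Such a map has a single-valued Lipschitz inverse defined on the whole plane \cite[Chapter 12]{RW}. Call the inverse $u$, and define
$$ f(x)=x-u(x). $$

We check that $f$ is a planar folding. Let $\tau$ be a vertex, an edge or a triangle of $\Gamma$, and let $\partial\psi(\tau)$ be the subdifferential on its relative interior. The cells $\partial\psi(\tau)+\alpha\tau$ cover the plane. Their corners lie in $\T$ and their sides are parallel to edges of $\T$, so each cell is a union of triangles of $\T$. There are three cases.
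\begin{itemize}
\item If $\tau$ is a vertex, the cell is a hexagon on which $u$ is constant. There $\nabla f$ is the identity.
\item If $\tau$ is an edge with unit direction $m$, the cell is a parallelogram. Its points are $x=y+\alpha p$, where $y$ moves orthogonally to $m$ and $p=u(x)$ moves along $m$. Since $m\cdot\alpha m=\frac12$, we get $\nabla u=2mm^T$. There $\nabla f$ is the reflection in an edge direction of $\T$.
\item If $\tau$ is a triangle, then $\nabla f$ is multiplication by $1-1/\alpha=\omega$.
\end{itemize}
In each case $\nabla f$ permutes $e_1,e_2,e_3$, as required.

Let $X$ be the closure of the set of all translates of these gradient fields. Every element of $\partial\psi(p)$ is within $O_k(1)$ of $4kp$. Hence, uniformly in the choice of $(a_p)$,
\begin{equation}\label{eq:linear}
u(x)=\frac{x}{4k+\alpha}+O_k(1).
\end{equation}
So for every state on $X$, the mean gradient $\avg{W_t}$ is multiplication by $1-1/(4k+\alpha)$. Note that $3|4k+\alpha|^2=N$. By Lemma~\ref{lem:jacobian}, every ergodic state on $X$ has
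$$ M=\frac{|4k+\alpha-1|^2}{|4k+\alpha|^2}=1-\frac{24k}{N}. $$

It remains to bound the topological entropy of $X$. The map $f$ sends $\T$ to $\T$, so by \eqref{eq:linear} there are $O_k(1)$ possibilities for $u(0)$. This value and the gradients in $R_n$ determine $u$ on $R_n$. They therefore determine the gradient of $\psi$ on each triangle of $\Gamma$ whose cell lies in $R_n$. By \eqref{eq:linear}, this determines $a_p$, up to a common additive constant, at $(1-o(1))n^2/N$ points of $\Gamma$. So $X$ has at least $k^{(1-o(1))n^2/N}$ patterns on $R_n$. An ergodic state of maximal entropy on $X$ has the required properties.
\end{proof}

\section{The Phase Diagram}\label{sec:diagram}

We now turn to equilibrium states. The first theorem says that a positive field forbids an interval of values of $M$ just below $1$, whatever the rigidity. The second describes the transition.

\begin{thm}\label{thm:gap}
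There is a constant $c>0$ such that the following holds. For $h>0$ let
$$ \delta(h)=\frac{c\,\bar h}{\log(2/\bar h)},\qquad\text{where } \bar h=\min\{h,1\}. $$
For every $K\in\R$ and $h>0$, every ergodic equilibrium state at $(K,h)$ is either flat or satisfies $M\le1-\delta(h)$.
\end{thm}

\begin{thm}\label{thm:diagram}
There are $K_c\in(0,\infty)$ and a continuous convex function $h_c:\R\to[0,\infty)$, positive and strictly decreasing for $K<K_c$ and zero for $K\ge K_c$, with the following properties.
\begin{enumerate}
\item If $h>h_c(K)$, then every equilibrium state is flat.
\item If $0<h<h_c(K)$, then every equilibrium state has $M\le1-\delta(h)$.
\item If $K<K_c$ and $h=h_c(K)$, then the flat states are equilibrium states, and there is also an ergodic equilibrium state with $M\le1-\delta(h)$ and $b>0$. In particular, neither partial derivative of $P$ exists at this point.
\item If $h=0$ and $K>K_c$, then no equilibrium state has creases. If $h=0$ and $K<K_c$, then every equilibrium state has $b>0$.
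\end{enumerate}
\end{thm}

In the planar model, composing a folding with a reflection exchanges $h$ with $-h$ and $M$ with $-M$. So $M$ jumps across each of the three lines
$$ \{h=h_c(K),\ K<K_c\},\qquad\{h=-h_c(K),\ K<K_c\},\qquad\{h=0,\ K>K_c\}, $$
and these lines meet at $(K_c,0)$. They are the three lines of \cite{DG2}.

Theorem~\ref{thm:gap} is proved in Section~\ref{sec:proof-gap}, and Theorem~\ref{thm:diagram} in Section~\ref{sec:proof-diagram}.

\subsection{The Bending Energy}

We need a lower bound on $b$, to show that $K_c$ is finite, and an upper bound, to handle negative $K$.

\subsubsection{Creases Extend to Infinity}

The following property of foldings was observed for the planar model in \cite{DG1,DG2}.

\begin{clm}\label{clm:infinite}
In every folding, each connected component of the set of creases is infinite.
\end{clm}

\begin{proof}
Assume that some component is finite, and let $x$ be an extreme point of its convex hull. We may take $x=0$ and $f(0)=0$. The creases at $0$ lie in a closed sector $S$ of angle less than $\pi$. Extend $f$ from a neighborhood of $0$ to a positively homogeneous map $g$ on $\R^2$. Then $g$ is $1$-Lipschitz, and it equals a linear isometry $W$ outside $S$. Every point of $S$ lies on a segment with both endpoints outside $S$. Since $g$ preserves the distance between these endpoints, it is affine on the segment. So $g=W$ everywhere, and there is no crease at $0$, a contradiction.
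\end{proof}

\begin{lem}\label{lem:linear}
There is a constant $C_2$ such that every state satisfies $s\le C_2b$.
\end{lem}

\begin{proof}
Let $m$ be the number of creases among the interior edges of $R_n$. By Claim~\ref{clm:infinite}, these creases and the boundary of $R_n$ form a connected graph with $m+4n$ edges that contains the origin. Such a graph is the trace of a walk of length $2(m+4n)$ from the origin. The creases cut $R_n$ into at most $m+1$ regions. So, given $m$, there are at most $36^{m+4n}|\W|^{m+1}$ possibilities for the gradients in $R_n$.

The variable $m$ takes at most $3n^2$ values. Thus the entropy of the gradients in $R_n$ is at most $\mathbb E[m]\log(36|\W|)+O(n)$. The bending energy of a crease is bounded below by a positive constant, so $\mathbb E[m]=O(bn^2)$.
\end{proof}

\subsubsection{Bending Away from the Nodes}

\begin{lem}\label{lem:bending}
Every state satisfies $b\le2\eps+12\nu$.
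\end{lem}

\begin{proof}
Call a triangle \emph{plain} if none of its corners is a node. A plain triangle has at most one crease among its sides. The bending energy of the edge between triangles $t$ and $t'$ is
$$ \tfrac12|n_t-n_{t'}|^2\le|n_t-n_0|^2+|n_{t'}-n_0|^2=2(1-n_t\cdot n_0)+2(1-n_{t'}\cdot n_0). $$
So the creases between two plain triangles contribute at most $2\eps$ to $b$. Every other crease is one of the twelve sides of the six triangles at some node, and has bending energy at most $2$. There are two triangles per vertex, so these creases contribute at most $12\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{sec:proof-gap}

There is a periodic folding that maps all of $\T$ onto a single triangle. It defines a state with $s=0$, $b=3$ and $M=0$. Comparing with this state and with a flat one, we see that an equilibrium state satisfies
$$ s-Kb-h\eps\ge\max\{0,\,-3K-h\}. $$
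If $K\ge-h/3$, then $-Kb\le hb/3$. If $K<-h/3$, then, since $b\le3$,
$$ -Kb+3K+h=K(3-b)+h\le hb/3 . $$
In both cases,
\begin{equation}\label{eq:balance}
h\eps\le s+\frac h3\,b .
\end{equation}

Suppose that the state is ergodic and that $\eps>0$. By \eqref{eq:balance}, Lemma~\ref{lem:bending} and Theorem~\ref{thm:entropy},
$$ \frac h3\,\eps\le s+4h\nu\le C_1\eps^2\log(4/\eps)+4hC_1\eps^2 . $$
Divide by $h\eps$, and use $4\le6\log(4/\eps)$. This gives
\begin{equation}\label{eq:epslog}
\eps\log(4/\eps)\ge\frac{\bar h}{21C_1}.
\end{equation}
The left hand side is at most $2\sqrt\eps$. So $\eps\ge(\bar h/(42C_1))^2$, and hence $\log(4/\eps)=O(\log(2/\bar h))$. Substituting this in \eqref{eq:epslog} gives $\eps\ge\delta(h)$, for a suitable constant $c$. \qed

\begin{rem}
One may stretch the lattice instead of applying a field, by replacing $n_t\cdot n_0$ with $\tr(\Pi W_t)$ in \eqref{eq:weight}. The term $h\eps$ in \eqref{eq:pressure} then becomes $h\avg{2-\tr(\Pi W_t)}$. This is at least $h\eps$, because
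$$ 1-\tr(\Pi W)+\det(\Pi W)=\det(I-\Pi W)\ge0 . $$
For $K\ge0$, an equilibrium state therefore satisfies $h\eps\le s$. So Theorem~\ref{thm:gap} also holds for a tension $h>0$ and any rigidity $K\ge0$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:diagram}}\label{sec:proof-diagram}

By \eqref{eq:pressure}, $P$ is finite, convex, non-negative, and non-increasing in each variable. So the set $\{P=0\}$ is closed and convex. By Theorem~\ref{thm:entropy} and Lemma~\ref{lem:bending}, ergodic states satisfy $s=O(\eps)$ and $b=O(\eps)$. Hence, for each $K$, we have $P(K,h)=0$ for all large $h$. Define
$$ h_c(K)=\min\{h\ge0 : P(K,h)=0\}. $$
This function is finite, convex and non-increasing, and so it is continuous.

By Lemma~\ref{lem:linear}, $P(C_2,0)=0$. By Proposition~\ref{prop:example}, $P(0,0)>0$. So
$$ K_c=\min\{K : P(K,0)=0\} $$
lies in $(0,C_2]$, and $h_c(K)>0$ exactly when $K<K_c$. By convexity, $h_c$ is strictly decreasing on $(-\infty,K_c)$. We now verify the four properties.

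\medskip\noindent{\bf Property 1.} Every state satisfies $s-Kb-h_c(K)\eps\le0$. An equilibrium state at $h>h_c(K)$ satisfies $s-Kb-h\eps=0$. Hence $\eps=0$.

\medskip\noindent{\bf Property 2.} Here $P(K,h)>0$, so no flat state is an equilibrium state. By Theorem~\ref{thm:gap}, every ergodic equilibrium state has $M\le1-\delta(h)$. The ergodic decomposition gives the same bound for all equilibrium states.

\medskip\noindent{\bf Property 3.} Let $h=h_c(K)>0$. Since $P(K,h)=0$, flat states are equilibrium states. Take a weak limit of equilibrium states at $(K,h')$ as $h'\uparrow h$. By property 2 and the continuity of $\delta$, the limit is an equilibrium state with $\eps\ge\delta(h)$. Some ergodic component of it is an equilibrium state with the same bound. For this component, \eqref{eq:balance} and Lemma~\ref{lem:linear} give
$$ b\ge\frac{h\,\delta(h)}{C_2+h/3}>0 . $$
Both $(0,0)$ and $(-b,-\eps)$ are subgradients of $P$ at $(K,h)$, and they differ in both coordinates.

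\medskip\noindent{\bf Property 4.} Every state satisfies $s\le K_cb$. An equilibrium state at $(K,0)$ with $K>K_c$ satisfies $s=Kb$, so $b=0$. If $K<K_c$, then $P(K,0)>0$. A state with $b=0$ has $s=0$, so it is not an equilibrium state. \qed

\subsection{The Triple Point}

The bound $\delta(h)$ tends to zero with $h$, so Theorem~\ref{thm:diagram} does not give a jump at $(K_c,0)$ along the axis $h=0$. Theorem~\ref{thm:entropy} does reduce this question to the shape of the transition line.

\begin{prop}\label{prop:triple}
There is an equilibrium state at $(K_c,0)$ with $b>0$ if and only if the left derivative of $h_c$ at $K_c$ is non-zero.
\end{prop}

\begin{proof}
By convexity, the condition on $h_c$ is equivalent to the existence of $\kappa>0$ such that $h_c(K)\ge\kappa(K_c-K)$ for all $K<K_c$.

Suppose that some equilibrium state at $(K_c,0)$ has $b>0$. It satisfies $s=K_cb$. For $K<K_c$,
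$$ 0\ge s-Kb-h_c(K)\eps\ge(K_c-K)b-2h_c(K), $$
so we can take $\kappa=b/2$.

Conversely, suppose that $\kappa$ exists. For $K\in[K_c/2,K_c)$, consider the non-flat ergodic equilibrium state at $(K,h_c(K))$ given by Theorem~\ref{thm:diagram}. It satisfies
$$ Kb+h_c(K)\eps=s\le K_cb, $$
and hence $b\ge\kappa\eps$. By Theorem~\ref{thm:entropy},
$$ C_1\eps^2\log(4/\eps)\ge s\ge Kb\ge\tfrac12K_c\,\kappa\,\eps . $$
So $\eps$, and with it $b$, is bounded below by a positive number that does not depend on $K$. A weak limit of these states as $K\uparrow K_c$ is the required state.
\end{proof}

\section{Further Research}\label{sec:further}

The following questions remain open.

\begin{enumerate}

\item Is the transition at zero field of first order? By Proposition~\ref{prop:triple}, the prediction of \cite{DG2} that the bending energy jumps there is equivalent to the following statement.
\begin{conj*}
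In the planar model, the left derivative of $h_c$ at $K_c$ is non-zero.
\end{conj*}
The computations of \cite{DG2} on a strip of width $8$ give a slope of about $-1.2$.

\item Is $M=0$ throughout the folded phase of the planar model? This is the two-phase hypothesis of \cite{DG2}. It implies that $h_c(K)=P(K,0)$ for all $K$, so that $h_c(0)$ is Baxter's entropy.

\item Theorem~\ref{thm:entropy} and Proposition~\ref{prop:example} determine the order of the largest entropy near a flat state. What is the sharp constant? Are the optimal states honeycombs of pleats?

\item Our constants depend on $U$, through $\gamma$ and $D_*$ in Section~\ref{sec:proof-entropy}, and they degenerate as $U$ becomes dense in the sphere. Does a jump persist when the folding angles vary continuously?

\end{enumerate}

\end{document}
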